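# Time-optimal beam splitting in state-selective potentials without wavefunction overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped Bose gas can be split by a Rabi coupling between two internal states, one confined in a single well and the other in a double well. In its existing form this beam splitter needs the initial and final wavefunctions to overlap, which restricts it to small separations. We remove the restriction, keeping both potentials static and the coupling spatially uniform. For the exact one-dimensional $N$-body problem with a state-independent contact repulsion of any strength, we prove that the minimal time to split over a distance $d$ is $\kappa^{-1}\ln d+O(1)$, where $\kappa$ is the instability rate at the top of the barrier. This holds at any prescribed accuracy and for every mirror-symmetric superposition of the ground states of the two wells, including the phase-coherent, twin-Fock and NOON states. The protocol consists of a preparation stage whose duration is bounded independently of $d$, followed by a chirped pulse given in closed form. No uniform drive of any strength or bandwidth improves on it by more than an additive constant. For an ideal gas the preparation time grows only logarithmically with the atom number and the inverse error.

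## I. INTRODUCTION

An interferometer with trapped Bose-Einstein condensates starts by dividing one cloud into two. The two parts should be far apart, free of excitations, and in a known state of their relative atom number. They should also be produced quickly, since losses and technical noise act throughout the process. These requirements compete with each other.

Most splitting techniques deform the trap. Fast-forward methods do so rapidly if an essentially arbitrary time-dependent potential is available [1,2]. With restricted potentials, ramps have been optimized numerically for number squeezing [3] and for speed [4], and fast optimized splitting has been demonstrated on an atom chip [5]. For a single particle, a wide static double well is known to be traversed in a time logarithmic in its size, although the wave packet is strongly stretched on the way [6]. Modulating such weakly anharmonic potentials produces cat states in numerical optimizations, with an accuracy that degrades as the cat grows [7].

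Guarrera, Szmuk, Reichel and Rosenbusch proposed a different route [8]. Microwave dressing provides a single well for an internal state $|1\rangle$ and a double well for a state $|2\rangle$, and a weak pulse transfers the atoms between the two ground states. Their Gross-Pitaevskii simulations give a fidelity above $0.9999$ when the well separation is comparable to the size of the cloud. The transfer rate, however, is proportional to the overlap of the two wavefunctions, which for an ideal gas decays exponentially in $d^2$. On their chip the overlap was below $1\%$ and the splitter could not be operated. The same obstacle to Rabi transfer between distant states is stressed in Ref. [9], where the trap is moved instead.

Here we show that the potentials of Ref. [8] allow splitting at arbitrarily large separation, and we determine the shortest possible duration up to an additive constant. We use neither a mean-field nor a two-mode approximation, so the state of the relative atom number is controlled as well. To our knowledge, matching upper and lower bounds on the splitting time of an interacting gas have not been obtained in this setting.

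Section II defines the model, states the result and proves the speed limit. Section III constructs the pulse that carries two nearby clouds to the distant wells. Section IV shows how to prepare these clouds and completes the proof. Section V discusses the scope of the result. The operator limits that we use are justified in the Appendix.

## II. A BEAM SPLITTER WITHOUT AN OVERLAP CONDITION

State $|1\rangle$ sees a harmonic well of frequency $\omega_1$. State $|2\rangle$ sees a quartic double well with separation $d$ and frequency $\omega_2$ at the minima. We assume $\omega_1<\omega_2$, as in the simulations of Ref. [8]. The curvature at the top of the barrier is $-m\kappa^2$, with $\kappa=\omega_2/\sqrt2$. In units $\hbar=m=\kappa=1$, and up to a constant absorbed in the detuning,

$$
V_1(x)=\frac{\alpha x^2}{2},\qquad V_2(x)=-\frac{x^2}{2}+\frac{x^4}{4b^2},\tag{1}
$$

where $\alpha=\omega_1^2/\kappa^2\in(0,2)$ and $b=(d/2)\sqrt{m\kappa/\hbar}$. We vary $b$ at fixed frequencies.

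In the rotating frame, the Hamiltonian of $N$ bosons is

$$
\mathbf H(t)=H_g+\sum_{i=1}^N\big[V_1(x_i)P_1+V_2(x_i)P_2+h(t)\big]_i,\qquad
H_g=-\tfrac12\Delta+g\sum_{i<j}\delta(x_i-x_j).\tag{2}
$$

Here $P_\sigma=|\sigma\rangle\langle\sigma|$ and $\sigma_z=P_1-P_2$. The only control is the drive $h(t)$, a bounded, piecewise continuous Hermitian $2\times2$ matrix that does not depend on position. It contains the complex Rabi frequency and the detuning. The coupling $g\ge0$ is the same for all internal states.

We write $\mathbf x=(x_1,\dots,x_N)$ and $Q=|\mathbf x|^2/2$. The initial state $\Psi_0$ is the ground state of $H_g+\alpha Q$ with all atoms in $|1\rangle$.

At a distance $\xi$ from either minimum, $V_2-V_2(b)$ tends to $\xi^2$ as $b\to\infty$. Let $\phi_n$ be the exact positive ground state of $n$ interacting bosons in the potential $\xi^2$, and let $E_n$ be its energy. Let $|n,N-n\rangle$ be the normalized, symmetrized product of $\phi_n$ centred at $b$ and $\phi_{N-n}$ centred at $-b$, with all atoms in $|2\rangle$. These states become orthonormal as $b\to\infty$. Our targets are the normalized states

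$$
\Psi_c\propto\sum_{n=0}^Nc_n|n,N-n\rangle,\qquad \sum_n|c_n|^2=1,\qquad c_n=c_{N-n}.\tag{3}
$$

The last condition is forced by the conservation of parity. The choice $c_n=2^{-N/2}\binom Nn^{1/2}$ is the phase-coherent split state sought in Ref. [8]. Twin-Fock and NOON states are also of the form (3).

Let $T_*$ be the infimum of the times in which some drive brings $\Psi_0$ within norm distance $\varepsilon$ of $\Psi_c$, up to a global phase.

**Theorem.** *Fix $N$, $g>0$, $\alpha\in(0,2)$ and $\varepsilon\in(0,1)$. There are constants $C$ and $b_0$ such that, for all $b\ge b_0$ and all targets (3),*

$$
\ln b-C\le T_*\le\ln b+C.\tag{4}
$$

*The upper bound is achieved with $\|h(t)\|\le Cb^2$. For $g=0$ the same statements hold for the phase-coherent target, and moreover*

$$
T_*\le\ln b+C_\alpha\ln(2N/\varepsilon),\tag{5}
$$

*where $C_\alpha$ depends only on $\alpha$.*

The mechanism is as follows. Atoms in $|2\rangle$ roll away from the barrier at the exponential rate $\kappa$, but the cloud spreads at the same rate. A small admixture of $|1\rangle$ hardly changes the mean force. Its variation across the cloud can nevertheless supply a confining curvature of order one. The clouds can therefore move at almost the maximal rate while keeping their shape.

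### A. The speed limit

A uniform drive exerts no force, so all acceleration must come from $V_1$ and $V_2$.

We first modify $V_2$ by setting $V_2'(x)=3x$ for $|x|>2b$, and denote the corresponding solution by $\tilde\Psi(t)$. The functions $G_\sigma=V_\sigma-x^2/2$ then satisfy $|G_\sigma'(x)|\le2|x|$ everywhere. Consider

$$
q(\Psi)=\langle\Psi,(H_g+Q)\Psi\rangle\ge\tfrac12\big(\|\nabla\Psi\|^2+\|\mathbf x\Psi\|^2\big).
$$

Both the evolution under $H_g+Q$ and uniform spin rotations conserve $q$. The remaining part of the Hamiltonian is $G=\sum_{i,\sigma}[G_\sigma(x_i)P_\sigma]_i$. Its evolution changes only the kinetic term of $q$, so that

$$
q(e^{-i\tau G}\Psi)\le q(\Psi)+2\tau\|\nabla\Psi\|\|\mathbf x\Psi\|+2\tau^2\|\mathbf x\Psi\|^2\le(1+2\tau+4\tau^2)\,q(\Psi).
$$

The Trotter formula and the lower semicontinuity of $q$ give

$$
q(\tilde\Psi(t))\le e^{2t}q(\Psi_0)\tag{6}
$$

for piecewise constant drives, and by approximation for all drives.

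We now return to the true potential. Fix a smooth cutoff $0\le F\le1$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and put $\zeta=F(|\mathbf x|/b)$. The two Hamiltonians agree on the support of $\zeta$. Hence $\zeta\tilde\Psi$ solves the true Schrödinger equation up to the residual $\nabla\zeta\cdot\nabla\tilde\Psi+\frac12(\Delta\zeta)\tilde\Psi$, whose norm is at most $Ce^t/b$ by Eq. (6). The initial mismatch $\|(1-\zeta)\Psi_0\|$ is at most $C/b$. Duhamel's formula yields $\|\Psi(T)-\zeta\tilde\Psi(T)\|\le Ce^T/b$.

Finally, $\|\zeta\Psi_c\|\le C/b$ by Chebyshev's inequality. For every drive we therefore have

$$
|\langle\Psi_c,\Psi(T)\rangle|\le C\,e^T/b,\tag{7}
$$

with $C$ depending only on $N$, $g$ and $\alpha$. An error $\varepsilon<1$ requires an overlap above $1/2$. This proves the lower bound in Eq. (4), including the case $g=0$.

## III. TRANSPORT IN THE DRESSED POTENTIAL

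Suppose that two clouds have been prepared at $\pm X_0$, where $X_0\ge4$ is large but independent of $b$. We carry them to $\pm b$ in the upper dressed state.

Trapping at an avoided crossing goes back to Zobay and Garraway [10]. We combine it with the rigid motion of an interacting gas in a moving harmonic trap [11], a counterdiabatic field [12], and a Born-Oppenheimer wave packet [13]. The task is to approach the rate allowed by Eq. (6) with a total error that does not grow with $b$. Throughout this section $C$ depends only on $\alpha$.

### A. The pulse

Let $W=V_1-V_2$, $z=X/b$ and $\eta=X^{-1/2}$. The clouds are centred at $\pm X(t)$, where

$$
\dot X=X\sqrt{(1-z^\alpha)(1-\eta)},\qquad X(0)=X_0.\tag{8}
$$

They reach $X=b$ with zero velocity at a finite time $T_2$. Indeed $(1-\eta)^{-1/2}\le\min(1+\eta,\sqrt2)$, and $\int_0^1[(1-z^\alpha)^{-1/2}-1]\,dz/z=(2\ln2)/\alpha$. It follows that

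$$
T_2\le\ln\frac b{X_0}+\frac2\alpha+1,\qquad\int_0^{T_2}X^{-1/2}dt\le CX_0^{-1/2}.\tag{9}
$$

The required population $s$ of state $|1\rangle$ is fixed by Newton's equation, $\ddot X=-V_2'(X)-sW'(X)$. Since $W'(X)=X(\alpha+1-z^2)$, differentiating Eq. (8) gives

$$
s=\frac{z^\alpha-z^2+\frac34\eta(1-z^\alpha)+\frac\alpha2(1-\eta)z^\alpha}{\alpha+1-z^2}.\tag{10}
$$

Using $z^\alpha\ge z^2$, $\eta\le1/2$, $\dot X\le X$ and $\ddot X\ge-\alpha X/2$, we find

$$
C^{-1}(\eta+z^\alpha)\le s\le1-\alpha/6,\qquad|\dot s|\le Cs.\tag{11}
$$

The population-averaged curvature is $k=V_2''(X)+sW''(X)$. It falls short of the desired value $2$ by

$$
2-k=s(2-\alpha)+3(1-s)(1-z^2),
$$

which lies between $C^{-1}$ and $3$ by Eq. (11). The dressing must supply this difference. Put

$$
r=\sqrt{s(1-s)},\qquad R=\frac{2r^2W'(X)^2}{2-k}.\tag{12}
$$

Then $C^{-1}sX^2\le R\le CsX^2$ and $|\dot R|\le CR$. In particular, $R\ge C^{-1}X^{3/2}$.

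With the spinors $\chi_+=(\sqrt s,\sqrt{1-s})$ and $\chi_-=(\sqrt{1-s},-\sqrt s)$, the drive is

$$
h=-W(X)P_1-R\,|\chi_-\rangle\langle\chi_-|+h_y,\qquad h_y=-\frac{\dot s}{2r}\sigma_y.\tag{13}
$$

The last term satisfies $h_y\chi_\pm=i\dot\chi_\pm$. Up to a multiple of the identity, $h=\frac12(\Omega_x\sigma_x+\Omega_y\sigma_y-\delta\sigma_z)$ with

$$
\Omega_x=2rR,\qquad\Omega_y=-\dot s/r,\qquad\delta=W(X)+(1-2s)R.\tag{14}
$$

This pulse obeys $\|h\|\le Cb^2$. Once $X_0$ is chosen, it does not depend on $N$, $g$ or the target.

### B. The dressed state

At $|x|=X+\xi$, the potential and the drive add up to

$$
V_2(X+\xi)+h_y+R\begin{pmatrix}su&ru\\ru&(1-s)u-1\end{pmatrix},\qquad u=\frac{W(X+\xi)-W(X)}R,
$$

where the matrix is written in the basis $\chi_\pm$.

For $|\xi|\le X$ we have $|W'|\le CX$, $|W''|\le C$ and $|W'''|=|V_2'''|\le C/X$ at the point $X+\xi$. Taking time derivatives at fixed $\xi$, we obtain

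$$
|u|+|\partial_tu|\le C|\xi|X^{-1/2},\qquad|\partial_\xi u|+|\partial_\xi^2u|\le CX^{-1/2}.\tag{15}
$$

Choose $\rho\in(0,1)$, depending only on $\alpha$, such that $|u|\le1/2$ for $|\xi|\le\rho\sqrt X$. In this range the upper eigenvalue of the matrix is

$$
e(u)=\tfrac12\Big[u-1+\sqrt{1+2(2s-1)u+u^2}\Big]=su+r^2u^2+O(r^2|u|^3).
$$

Its eigenvector is $\chi=\cos\vartheta\,\chi_++\sin\vartheta\,\chi_-$, with $\tan2\vartheta=2ru/[1+(2s-1)u]$.

We expand the dressed potential in $\xi$. The linear coefficient is $V_2'+sW'=-\ddot X$, and the quadratic coefficient is $k/2+r^2W'^2/R=1$. Thus

$$
V_2(X+\xi)+R\,e(u)=V_2(X)-\ddot X\xi+\xi^2+\varrho,\qquad|\varrho|\le\frac{C|\xi|^3}{sX}\le\frac{C|\xi|^3}{\sqrt X}.\tag{16}
$$

The bound on $\varrho$ is set by the term $Rr^2|u|^3$. The other Taylor remainders are $O(|\xi|^3/X)$.

Define the truncated spinor $w=F(|\xi|/\rho\sqrt X)\,\chi$. The angle $\vartheta$ is a smooth function of the three variables $(u,s,r)$ and vanishes at $u=0$. Moreover $\dot s$ and $\dot r$ are bounded. Equation (15) therefore gives

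$$
|w-\chi_+|+|\partial_\xi w|+|\partial_\xi^2w|+|(i\partial_t-h_y)w|\le C(1+|\xi|)X^{-1/2}.\tag{17}
$$

### C. The many-body error

Assign atoms $1,\dots,n$ to the right cloud, with $\xi_i=x_i-X$, and the others to the left cloud, with $\xi_i=-x_i-X$. Let $\Phi_n=\phi_n\otimes\phi_{N-n}$ in these coordinates, and set

$$
A_n=e^{-i\gamma_n(t)}\,\Phi_n\bigotimes_ie^{i\dot X\xi_i}w(\xi_i,t),\tag{18}
$$

where $\gamma_n(0)=0$ and $\dot\gamma_n=E_n+E_{N-n}+N[V_2(X)-\dot X^2/2]$.

Atoms in different clouds never meet on the support of $A_n$. Within a cloud, $\Phi_n$ has the derivative jump required by the contact interaction, and smooth factors preserve this condition. So $A_n$ lies in the domain of $\mathbf H$.

Insert Eq. (18) into the Schrödinger equation. The linear term in Eq. (16) cancels the inertial force, and the quadratic term completes the eigenvalue equation of $\Phi_n$. Up to a factor of modulus one, $(i\partial_t-\mathbf H)A_n$ equals

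$$
\sum_i\Big[(\partial_i\Phi_n)\,\partial_\xi w+\Phi_n\big(\tfrac12\partial_\xi^2+i\partial_t-h_y-\varrho\big)w\Big]_i\otimes\bigotimes_{j\ne i}w(\xi_j).
$$

By Eqs. (16) and (17), its norm is at most $CMX^{-1/2}$, where

$$
M=\max_n\sum_i\Big(\|\partial_i\Phi_n\|+\|(1+|\xi_i|^3)\Phi_n\|\Big).
$$

This number is finite because the ground states decay exponentially [14], and it is independent of $b$ and $X_0$.

Let $\bar A_n$ be the sum of $A_n$ over all assignments of $n$ atoms to the right cloud, divided by $\binom Nn^{1/2}$. Different assignments have disjoint supports, so the same residual bound holds for $A=\sum_nc'_n\bar A_n$ with any unit vector $c'$. By Duhamel's formula and Eq. (9), the exact solution starting from $A(0)$ satisfies

$$
\|\Psi(T_2)-A(T_2)\|\le CMX_0^{-1/2}.\tag{19}
$$

The error does not grow with the final separation. At this accuracy, the only effect of interactions during transport is the phases $\gamma_n$. We compensate them in advance by choosing $c'_n=c_ne^{i\gamma_n(T_2)}$. This choice respects the mirror symmetry, because $\gamma_n=\gamma_{N-n}$.

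## IV. PREPARATION OF THE INITIAL CLOUDS

It remains to produce $A(0)$ in a time bounded independently of $b$. We first work at $b=\infty$, where $V_2=-x^2/2$.

### A. Control of the interacting gas

We prove the following statement. *For $b=\infty$ and $g>0$, any even bosonic wavefunction with all atoms in $|1\rangle$ can be steered arbitrarily close to any other, up to a phase, by a piecewise constant drive.*

Call a unitary $U$ on the spatial wavefunctions *attainable* if every $\psi$ can be steered in this sense to $U\psi$. Products and strong limits of attainable unitaries are attainable. Instantaneous spin rotations may be used, since they are strong limits of short pulses.

The argument draws on the use of recurrence to reverse time [15], on dilations generated by quadratic phases [16], and on ensemble control of spins [17]. Its last step is a parity-restricted analogue of the universality of linear optics supplemented by a nonlinearity [18].

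*1. Lenses.* Waiting in $|1\rangle$, or in $|2\rangle$ between two $\pi$ pulses, generates forward evolution under $H_g+\alpha Q$ and $H_g-Q$. The Trotter formula adds $H_g+\alpha Q/2$.

The two confining Hamiltonians have discrete spectrum. Their propagators therefore return strongly to the identity along a sequence of times tending to infinity, which makes backward evolution attainable too. A second use of the Trotter formula gives the evolution under any real combination of $H_g$ and $Q$. In particular, every lens $e^{i\theta Q}$ is attainable.

*2. Dilations and the interaction strength.* Let $D_\ell\psi(\mathbf x)=\ell^{-N/2}\psi(\mathbf x/\ell)$. Take $\psi$ smooth and compactly supported away from the planes $x_i=x_j$. Such functions are dense.

With $\lambda=1+(\ell-1)t/\tau$, the function $e^{i(\dot\lambda/\lambda)Q}D_\lambda\psi$ stays away from these planes. It solves the Schrödinger equation for $H_g$ up to a residual of norm $\|\Delta\psi\|/2\lambda^2$. Hence

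$$
e^{-i(\dot\lambda/\ell)Q}\,e^{-i\tau H_g}\,e^{i\dot\lambda Q}\longrightarrow D_\ell\qquad(\tau\to0)
$$

strongly, and $D_\ell$ is attainable.

Since $D_\ell^{-1}H_gD_\ell=\ell^{-2}H_{g\ell}$, the evolution under $H_\gamma+Q$ is attainable for every $\gamma>0$ and both signs of time. The case $\gamma=0$ follows as a limit. The effective interaction can thus be tuned without a Feshbach resonance.

*3. Even phase masks.* Dilate by $\ell$ and wait for a time $\theta/\ell^2$. In the dilated coordinates this is an evolution for a time $\theta$ under

$$
\ell^{-4}H_{g\ell}+\tfrac14\sum_ix_i^2\big[(\alpha-1)+(\alpha+1)\sigma_z\big]_i.\tag{20}
$$

On the functions used in step 2, the first term disappears as $\ell\to\infty$. The scalar part of the second term is a lens, which can be undone at the end. Between one dilation and its inverse, we can therefore apply to each atom any finite product of uniform rotations and matrices $e^{\pm i\theta x^2\sigma_z}$.

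Repeated commutators of these generators give $x^{2j}\sigma_z$ for all $j$, and the product formulas for sums and commutators converge locally uniformly in $x$. By the Weierstrass theorem, such products approximate $e^{i\beta(x)\sigma_z}$ for any continuous even $\beta$. This matrix leaves the atoms in $|1\rangle$, so the inverse dilation can be applied. We conclude that $\exp[i\sum_i\beta(x_i)]$ is attainable.

*4. One-body operations.* Consider the bounded self-adjoint one-body operators $K$ for which $(e^{itK})^{\otimes N}$ is attainable for all real $t$. They form a real vector space that is closed under bounded strong limits.

By step 3, this space contains $\cos kx$. Conjugation with the oscillator evolution at $\gamma=0$ gives $\cos(kx+k'p)$ for all real $k,k'$. Now let $K$ be a finite Hermitian matrix in the oscillator basis that commutes with parity. Its Weyl expansion is

$$
K=\int f(k,k')\cos(kx+k'p)\,dk\,dk'
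$$

with a real Schwartz function $f$. So every such $K$ belongs to the space.

*5. Transfer of pairs.* Let $a_j$ annihilate an atom in oscillator mode $j$, and let $n_j=a_j^\dagger a_j$. The operator $H_0+Q$ has eigenvalues in $N/2+\mathbb Z$ and finite-dimensional eigenspaces. Let $\bar V$ be the part of $\sum_{i<j}\delta(x_i-x_j)$ that is block diagonal in these eigenspaces.

The contact term is form bounded, so analytic perturbation theory applies [19]. The eigenvalues of $H_\gamma+Q$ are $E+\gamma E'+O(\gamma^2)$, and its eigenvectors converge to a basis in which $\bar V$ is diagonal with entries $E'$. Evolve for a time $4\pi j$ with $\gamma=\theta/4\pi j$, where the integer $j$ has the sign of $\theta$. Letting $|j|\to\infty$ shows that $e^{-i\theta\bar V}$ is attainable.

Next conjugate $\bar V$ by $e^{i(\theta_0n_0+\theta_1n_1+\theta_2n_2)}$, multiply by $\cos(\theta_0-2\theta_1+\theta_2)$, and integrate over the three angles. The resulting generator is also available, because Trotter products and Riemann sums converge on each finite block. It is a multiple of

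$$
a_1^{\dagger2}a_0a_2+\mathrm{h.c.}\tag{21}
$$

The coefficient is proportional to $\int x^2(2x^2-1)e^{-2x^2}dx=\frac18\sqrt{\pi/2}$, so it is nonzero.

*6. Arbitrary even states.* Let $\mathcal E$ be the space of even $N$-boson states in the first $L\ge2N+2$ modes. The unitaries attainable on $\mathcal E$ form a closed subsemigroup of a compact Lie group, and hence a Lie group. Let $\mathfrak g$ be its complexified Lie algebra, which is closed under adjoints.

By step 4, $\mathfrak g$ contains $a_j^\dagger a_k$ whenever $j$ and $k$ have equal parity. Commuting Eq. (21) with $n_1$ separates its two terms. Further commutators with one-body operators give every $a_o^\dagger a_{o'}^\dagger a_ea_{e'}$ with $o,o'$ odd and $e,e'$ even, since these operators span an irreducible representation of the one-body algebra. In particular, $\mathfrak g$ contains the diagonal operators

$$
Z_o=[a_0^{\dagger2}a_o^2,\,a_o^{\dagger2}a_0^2]=n_0(n_0-1)(n_o+1)(n_o+2)-(n_0+1)(n_0+2)n_o(n_o-1).
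$$

When mode $o$ is empty, the transition $a_2^\dagger a_0$ changes $Z_o$ by $-4(n_0-1)$, where $n_0$ is the initial occupation. Every occupation state has an empty odd mode. So the only transition that changes *all* the $Z_o$ by $-4(N-1)$ is the one starting from the state $|O\rangle$ with $n_0=N$.

Projections onto joint eigenspaces of the commuting maps $[Z_o,\cdot\,]$ are polynomials in these maps, and so they preserve $\mathfrak g$. It follows that $|\psi_1\rangle\langle O|\in\mathfrak g$, with $\psi_1=a_2^\dagger a_0|O\rangle$.

Let $B$ be either a parity-preserving $a_j^\dagger a_k$ with $j\ne0$, or one of the $a_o^\dagger a_{o'}^\dagger a_ea_{e'}$. Then $\langle O|B=0$, and therefore

$$
\big[B,|\psi\rangle\langle O|\big]=B|\psi\rangle\langle O|.
$$

Products of such operators take $\psi_1$ to a nonzero multiple of any even occupation state other than $|O\rangle$. One first moves the required number of atoms to mode $2$. One then distributes them, singly to even modes and in pairs to odd modes.

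Thus $\mathfrak g$ contains $|\psi\rangle\langle O|-|O\rangle\langle\psi|$ for every $\psi\perp|O\rangle$. These generators rotate $|O\rangle$ to any ray of $\mathcal E$ and back. The union of the spaces $\mathcal E$ over $L$ is dense in the even sector, which proves the statement.

### B. The complete sequence

Replace $\chi$ by $\chi_+$ in $A(0)$, keep the cutoff, and normalize. By Eq. (17), this changes the state by at most $CMX_0^{-1/2}$. Fix $X_0$ so that this error and the error (19) add up to at most $\varepsilon/4$.

The resulting state is an even bosonic wavefunction $\Xi$ times a uniform spin state. It depends on $b$ and on the target, but $\Xi$ does so only through the unit vector $c'$ and the initial velocity $v=\dot X(0)\in[0,X_0]$. All possible $\Xi$ therefore lie in a compact set that is independent of $b$.

Choose a finite $\varepsilon/4$-net of this set. For each point of the net, Sec. IV A provides a drive that prepares it with error below $\varepsilon/4$ at $b=\infty$. The propagators converge strongly as $b\to\infty$, so these finitely many drives have the same property for all large $b$. Their amplitudes are bounded, and their durations have a maximum $T_1$, both independently of $b$.

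The beam splitter consists of four operations:

1. Prepare the point of the net closest to $\Xi$.
2. Rotate the spins from $|1\rangle$ to $\chi_+(0)$.
3. Apply the pulse (13).
4. Rotate the spins from $\chi_+(T_2)$ to $|2\rangle$.

Each rotation is performed in a time $b^{-2}$, with the term $-W(X)P_1$ kept in the drive. Apart from a constant, the rest of the Hamiltonian acts on the truncated clouds with norm $O(1)$ during the first rotation and $O(b)$ during the second. The errors of both rotations thus vanish as $b\to\infty$. So does the error of replacing $w$ by $\chi_+$ at $X=b$.

Since $\dot X(T_2)=0$, the final state is within $\varepsilon$ of $\Psi_c$ for large $b$. By Eq. (9), the total duration is $T_1+T_2+2b^{-2}\le\ln b+C$. This proves the theorem for $g>0$.

### C. The ideal gas

For $g=0$ the phase-coherent target is a product state. It therefore suffices to treat one atom and to replace $\varepsilon$ by $\varepsilon/N$ at the end. We may assume that $\varepsilon$ is small. Call a quantity *polynomial* if it is bounded by $C\varepsilon^{-C}$, with $C$ depending only on $\alpha$. The distance $X_0=C\varepsilon^{-2}$ is polynomial. We show that $\Xi$ can be prepared at $b=\infty$, with error $O(\varepsilon)$, in a time $O(\ln1/\varepsilon)$.

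*Quadratic operations.* Choose phase-space coordinates in which the flow in $V_1$ is a rotation. The norm of the flow in $V_2$ starts at $1$, is continuous in time, and is at least $e^t$. By the singular value decomposition, any $S\in SL(2,\mathbb R)$ is a product of two rotations and one flow in $V_2$ lasting at most $\ln\|S\|$. Lenses, dilations and free flights whose matrices have polynomial norm thus take a time $O(\ln1/\varepsilon)$.

*Phase masks.* Consider a wavefunction with polynomial support and polynomial $H^2$ norm. Let $\beta$ be a function of $x^2$ with polynomial size and Lipschitz constant. On the support, a Fejér sum $\sum_j\beta_j\cos\theta_jx^2$ approximates $\beta$ within $\varepsilon$, with polynomial coefficients, frequencies and number of terms. We also have

$$
2\cos(\theta x^2)\,\sigma_x=\sum_\pm e^{\mp i\theta x^2\sigma_z/2}\,\sigma_x\,e^{\pm i\theta x^2\sigma_z/2}.
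$$

The first-order Trotter bound then approximates $e^{i\beta\sigma_x}$, and hence $e^{i\beta\sigma_z}$, within $O(\varepsilon)$ by polynomially many of the factors of step 3.

By the Leibniz rule, all intermediate states have polynomial $H^2$ norm. The kinetic term neglected in Eq. (20) thus causes an error of $\ell^{-4}$ times a polynomial quantity. A polynomial $\ell$ makes this error smaller than $\varepsilon$ and the total waiting time smaller than $1$. Including the dilations and the final lens, the mask takes a time $O(\ln1/\varepsilon)$.

*Shaping.* We use two masks and a short free flight, as in geometric beam shaping [20]; see also Ref. [16]. Let $f$ be the initial Gaussian. Define an odd map $y(x)$ by

$$
2\int_0^xf^2=\int_{-\infty}^{y-X_0}\phi_1^2\qquad(x>0).
$$

Let $J$ be the interval on which these integrals lie in $[\varepsilon^2,1-\varepsilon^2]$. On $J$ we have $y>0$, and both Gaussian densities are at least $\varepsilon^2/C$. Hence $x$, $y$, $y'$, their reciprocals, and $y''$ and $y'''$ are all polynomial there. Truncate $f$ smoothly to $J\cup(-J)$, with polynomial derivatives and at a cost $O(\varepsilon)$.

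Let $\beta$ be even with $\beta'=y-x$. For $0\le\lambda\le1$ define

$$
y_\lambda=x+\lambda\beta',\qquad f_\lambda(y_\lambda)=f/\sqrt{y_\lambda'},\qquad\beta_\lambda(y_\lambda)=\beta+\lambda\beta'^2/2.
$$

Each $y_\lambda$ is increasing, and $\beta_\lambda$ and $f_\lambda^2$ solve the Hamilton-Jacobi and continuity equations. With $\lambda=t/\tau$, the function $f_\lambda e^{i\beta_\lambda/\tau}$ therefore solves the free Schrödinger equation up to a residual of norm $\|f_\lambda''\|/2$. This norm is polynomial and independent of $\tau$, so a polynomial $1/\tau$ makes the integrated error $O(\varepsilon)$.

Apply the mask $e^{i\beta/\tau}$ and a free flight of duration $\tau$. The amplitude is now $\phi_1(|x|-X_0)/\sqrt2$, up to $O(\varepsilon)$. A second mask replaces the phase $\beta_1/\tau$ by $v|x|$ and produces $\Xi$. The argument of Sec. IV B now applies with $T_1=O(\ln1/\varepsilon)$. This proves Eq. (5) and completes the proof of the theorem.

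## V. DISCUSSION and CONCLUSIONS

In physical units, the minimal splitting time is

$$
T_*=\frac{\sqrt2}{\omega_2}\left[\ln\frac{d}{\sqrt{\hbar/m\omega_2}}+O(1)\right].
$$

By Eqs. (4) and (7), the best achievable fidelity rises from nearly zero to nearly one within a window whose width does not depend on $d$. Interactions and the choice of output state affect only the additive constant. For the value $\omega_2=2\pi\times2.1$ kHz used in Ref. [8], doubling the separation adds about $74\ \mu$s to the leading term.

The gain has a price. Reference [8] uses a Rabi frequency well below the trap frequencies, whereas the peak Rabi frequency of our pulse scales as the barrier height, $b^2/4$. The bare potentials remain static, but the dressed potential moves. Optimality refers to uniform drives acting on the potentials (1), since a freely shaped potential is not subject to Eq. (6).

The result also has limits. For $g>0$ the preparation stage is an existence proof. We have no useful estimate of $T_1$ or $b_0$ in terms of $N$, $g$ and $\varepsilon$, and we do not claim a shorter pulse than that of Ref. [8] at its small separation. The transport pulse and its error bound are explicit, so a numerical search for a practical preparation pulse would only need to cover the fixed distance $X_0$. Our model is one-dimensional and lossless, and it uses the rotating-wave approximation. It also takes the scattering lengths to be equal, which holds for $^{87}$Rb only to within a few percent.

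In conclusion, a beam splitter based on static state-selective potentials does not require the initial and final wavefunctions to overlap. A uniform drive prepares any mirror-symmetric superposition of the two-well ground states of an interacting gas, with arbitrarily high fidelity, in a time that is logarithmic in the separation and optimal up to an additive constant.

## APPENDIX: OPERATOR LIMITS

The operator $H_g$ is defined by its quadratic form on $H^1$. Let $\mathcal D$ be the set of compactly supported functions in its domain. Let $U(\mathbf x)$ be a continuous, permutation-invariant Hermitian matrix potential with $U\ge-C(1+|\mathbf x|^2)$. Then $H_g+U$ is essentially self-adjoint on $\mathcal D$, by the following standard cutoff argument.

Suppose that $(H_g+U)^*u=\pm iu$, and let $\zeta=F(|\mathbf x|/L)$ with $L\ge1$. Pairing the equation with $\zeta\psi$, for $\psi$ in the domain of $H_g$, shows that $\zeta u\in H^1$. We may then pair it with $\zeta^2u$. The real part gives $\|\zeta\nabla u\|\le CL\|u\|$. The imaginary part gives

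$$
\|\zeta u\|^2\le\|\zeta\nabla u\|\,\|u\nabla\zeta\|\le C\|u\|\,\|\mathbf 1_{|\mathbf x|>L/4}\,u\|.
$$

Letting $L\to\infty$ yields $u=0$. Multiplication by any continuous Hermitian potential is also essentially self-adjoint on $\mathcal D$.

We use two standard facts (Ref. [21], Theorems VIII.21, VIII.25 and VIII.31). The Trotter formula holds when the sum of the two generators is essentially self-adjoint on their common domain. Convergence of self-adjoint operators on a core of the limit implies strong convergence of their propagators. These facts cover the product formulas, the short pulses, the limit in Eq. (20), and the limit $b\to\infty$.
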